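\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\go}{\omega}
\newcommand{\eps}{\varepsilon}

\title[Quenched and annealed connective constants]
{A short proof that quenched and annealed connective constants differ in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacoin proved that on the supercritical percolation cluster of $\bbZ^2$ the number of self-avoiding paths of length $N$ is exponentially smaller than its mean, and that the ratio of the quenched to the annealed connective constant increases strictly with the percolation parameter. We give a short, self-contained proof of both statements. By the pigeonhole principle, every lattice path has a scale at which it stays close to a polygonal line with long sides for a fixed fraction of the time. There are so few such lines that a union bound controls the number of open edges around all of them at once, and a first moment computation concludes. The argument also applies to random potentials and to lattice trees.
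\end{abstract}
\maketitle

\section{Model and result}

\subsection{Introduction}

When the edges of a lattice are removed at random, the mean number of surviving self-avoiding paths may be carried by rare configurations. The typical number is then much smaller than the mean. Lacoin \cite{L} showed that on $\bbZ^2$ this happens at the exponential scale, however small the density of removed edges. The purpose of this note is to deduce his theorem from an elementary and deterministic covering property of planar paths.

\subsection{Self-avoiding paths and percolation}

A \emph{path of length $N$} is a sequence $S=(S_t)_{t=0}^N$ in $\bbZ^2$ whose consecutive terms are nearest neighbors. It is \emph{self-avoiding} if its terms are distinct. Let $\cS_N$ be the set of self-avoiding paths of length $N$ with $S_0=0$.

Under $\bbP_p$, the edges of $\bbZ^2$ carry independent Bernoulli variables $\go(e)$ of mean $p$. An edge is \emph{open} if $\go(e)=1$, and a path is open if all its edges are. For $p>1/2$ the open edges form almost surely exactly one infinite cluster $\cC$ (see \cite{G}).

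\subsection{The quenched connective constant}

Let $Z_N(x)$ be the number of open self-avoiding paths of length $N$ that start at $x$, and write $Z_N=Z_N(0)$, so that $\bbE_p[Z_N]=p^N|\cS_N|$. The following fact, from \cite[Proposition 1.1]{L}, serves as a definition. We recall its proof in Section \ref{sec:exist}.

\begin{proposition}\label{prop:exist}
For $p\in(1/2,1]$ there is a non-random $\mu_2(p)\in[1,3]$ such that, $\bbP_p$-almost surely,
\[
\limsup_{N\to\infty}Z_N(x)^{1/N}=\mu_2(p)\qquad\text{for all }x\in\cC.
\]
\end{proposition}

The number $\mu_2(p)$ is the \emph{quenched} connective constant. Since $|\cS_N|$ is submultiplicative, $|\cS_N|^{1/N}$ converges to $\mu_2(1)$. The \emph{annealed} connective constant $\lim_N\bbE_p[Z_N]^{1/N}$ is therefore $p\mu_2(1)$.

\subsection{Main result}

We give a new proof of the following statement.

\begin{theorem}[Lacoin {\cite[Theorem 1.4]{L}}]\label{thm:main}
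For every $p\in(1/2,1)$, the ratio $Z_N/\bbE_p[Z_N]$ almost surely decays exponentially, and
\begin{equation}\label{eq:gap}
\mu_2(p)<p\mu_2(1).
\end{equation}
Furthermore, $p\mapsto\mu_2(p)/(p\mu_2(1))$ is strictly increasing on $(1/2,1]$.
\end{theorem}

\subsection{Comparison with the literature}

The only earlier proof that we know is the one in \cite{L}, which builds on methods developed for pinning models and directed polymers \cite{GLT,L2}. It bounds a fractional moment of $Z_N$ after sorting paths according to the lattice animal of boxes that they visit. Small animals are treated by lowering the edge density. Large animals need a second change of measure, based on a quadratic form whose mean and variance are estimated conditionally on the path. The proof below has no fractional moments, animals or quadratic forms, and no division into cases. The only statistic it uses is the number of open edges in a deterministic set.

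The problem is close to that of detecting a path hidden in planar noise. When the starting point is known, weighted linear statistics do this: see Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ} and Berger and Peres \cite{BP}. Chatterjee and Zeitouni \cite{CZ} treat an unknown starting point by iterating quadratic forms. For Theorem \ref{thm:main} one needs a test whose errors are exponentially small in $N$.

Our test combines two known ideas. The first is to scan a family of thin tubes, as Arias-Castro, Donoho and Huo \cite{ADH} and Arias-Castro, Cand\`es and Durand \cite{ACD} do in order to detect curves. The second is quantitative differentiation: a Lipschitz curve is nearly affine at most locations and scales (see Jones \cite{J}). The argument we use for this, which applies the pigeonhole principle to piecewise linear interpolations, is standard; see for instance Tao \cite[Section 3]{T}. Our contribution is to observe that the second idea makes the first one work for arbitrary lattice paths (Lemma \ref{lem:tubes}), and that this suffices for the theorem.

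\section{Existence of the quenched connective constant}\label{sec:exist}

This section contains nothing new. It combines an inequality of Hammersley \cite{H}, used in the same way in \cite{L}, with ergodicity, as in \cite{CS}.

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Set $m(x):=\limsup_N Z_N(x)^{1/N}$. This number is $0$ on finite clusters and lies in $[1,3]$ on $\cC$. Let $x$ and $y$ be joined by an open edge. A self-avoiding path from $x$ that misses $y$ can be prolonged backwards to start at $y$. One that visits $y$ splits there into two paths from $y$. Hence
\[
Z_N(x)\le Z_{N+1}(y)+\sum_{k=1}^N Z_k(y)Z_{N-k}(y).
\]
For $\lambda>m(y)$ there is a finite $C$ with $Z_k(y)\le C\lambda^k$ for all $k\ge0$, and so $Z_N(x)\le(C\lambda+C^2N)\lambda^N$. Thus $m(x)\le m(y)$. By symmetry $m$ is constant on $\cC$, where it equals $\sup_{x\in\bbZ^2}m(x)$. This supremum is translation invariant, hence almost surely constant.
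\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{About the proof}

For $\Gamma\subset\cS_N$, let $Z(\Gamma)$ be the number of open paths in $\Gamma$. Its mean under $\bbP_q$ is $q^N|\Gamma|$. All of Theorem \ref{thm:main} follows from one estimate, which is uniform in $\Gamma$.

\begin{proposition}\label{prop:key}
For every $q\in(0,1)$ there exist $c>0$ and $R\ge1$ such that, for all $N\ge R$ and all $\Gamma\subset\cS_N$,
\[
\bbP_q\left[Z(\Gamma)>e^{-cN}q^N|\Gamma|\right]\le(R+1)e^{-cN}.
\]
\end{proposition}

Take $q=p$ and $\Gamma=\cS_N$. By the Borel--Cantelli lemma, almost surely $Z_N\le e^{-cN}\bbE_p[Z_N]$ for all large $N$. Since $\bbP_p[0\in\cC]>0$, this gives \eqref{eq:gap}. Strict monotonicity is deduced in Section \ref{sec:mono}.

To prove the proposition we look for an unlikely event that becomes likely when any given path is conditioned to be open. This standard principle also underlies the changes of measure in \cite{L}. The neighborhood of width $\ell$ of a path contains $O(\ell N)$ edges, and the conditioning adds of order $N$ open edges to it. Without conditioning, such an excess has probability at most $e^{-aN/\ell}$, where $a>0$ is small if $q$ is close to $1$. Recording the position of the path every $\ell$ steps, with precision $\ell$, produces $e^{CN/\ell}$ possible neighborhoods, which is too many for a union bound. However, if $\ell$ is allowed to depend on the path, then $C$ can be made arbitrarily small.

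\begin{lemma}\label{lem:tubes}
For every $\eps>0$ there is an integer $R\ge1$ with the following property. For each $N\ge R$ there are families $\cT_1,\dots,\cT_R$ of sets of edges, called tubes, such that
\begin{itemize}
\item[(i)] $|\cT_\ell|\le e^{\eps N/\ell}$;
\item[(ii)] $|T|\le128\,\ell N$ for every $T\in\cT_\ell$;
\item[(iii)] for every path of length $N$ from the origin, some tube contains at least $N/4$ of its steps.
\end{itemize}
\end{lemma}

We first derive the proposition from the lemma, and prove the lemma in Section \ref{sec:tubes}.

\subsection{The first moment: proof of Proposition \ref{prop:key}}\label{sec:moment}

We use Chernoff's bound in the following form. If $Y$ is a finite sum of independent $\{0,1\}$-valued variables, $\operatorname{Var}Y\le v$ and $0<u\le2v$, then for either sign
\begin{equation}\label{eq:chernoff}
\bbP\left[\pm(Y-\bbE Y)\ge u\right]\le e^{-u^2/(4v)}.
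\end{equation}
(As $e^x\le1+x+x^2$ on $[-1,1]$, one has $\bbE e^{\lambda(Y-\bbE Y)}\le e^{\lambda^2v}$ for $|\lambda|\le1$. Take $\lambda=\pm u/(2v)$.)

Apply Lemma \ref{lem:tubes} with $\eps:=2^{-16}(1-q)$. Set $c:=\eps/R$, $u:=(1-q)N/8$ and
\[
X_T:=\sum_{e\in T}(\go(e)-q),\qquad B:=\{X_T\ge u\text{ for some tube }T\}.
\]
By (ii), for $T\in\cT_\ell$ the variance of $X_T$ is at most $v:=128(1-q)\ell N$. We have $u\le2v$ and $u^2/(4v)=2\eps N/\ell$, so (i) and \eqref{eq:chernoff} give
\begin{equation}\label{eq:rare}
\bbP_q[B]\le\sum_{\ell=1}^R e^{\eps N/\ell}e^{-2\eps N/\ell}\le Re^{-cN}.
\end{equation}

Now fix $S\in\cS_N$. Its edges are distinct, so by (iii) at least $N/4$ of them lie in some tube $T$, say $T\in\cT_\ell$. Given that $S$ is open, the variables $\go(e)$ are still independent: they equal $1$ on $S$ and keep their law elsewhere. Thus $X_T$ has conditional mean at least $(1-q)N/4=2u$ and conditional variance at most $v$. By \eqref{eq:chernoff},
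\[
\bbP_q[B^c\mid S\text{ is open}]\le\bbP_q[X_T<u\mid S\text{ is open}]\le e^{-2\eps N/\ell}\le e^{-2cN}.
\]
Multiplying by $q^N$ and summing over $S\in\Gamma$, we obtain
\begin{equation}\label{eq:first}
\bbE_q\left[Z(\Gamma)\ind_{B^c}\right]\le e^{-2cN}q^N|\Gamma|.
\end{equation}
By Markov's inequality, $Z(\Gamma)\ind_{B^c}$ exceeds $e^{-cN}q^N|\Gamma|$ with probability at most $e^{-cN}$ (this is trivial if $\Gamma$ is empty). Together with \eqref{eq:rare}, this proves the proposition.
\qed

\subsection{Covering paths by tubes: proof of Lemma \ref{lem:tubes}}\label{sec:tubes}

On $\bbR^2$ we write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the supremum norm. Choose an integer $M\ge2$ with $(2M+1)^{2/M}\le e^\eps$, and set
\[
K:=2M^2,\qquad R:=M^K.
\]
Let $n$ be the largest multiple of $R$ not exceeding $N$, so that $n\ge N/2$. We only use the first $n$ steps of a path. The \emph{scales} are the $K$ numbers $\ell=1,M,\dots,M^{K-1}$; for other values of $\ell$ we let $\cT_\ell$ be empty. Given a scale $\ell$, put $L:=M\ell$ and cut $\{1,\dots,n\}$ into $n/L$ consecutive \emph{blocks} of length $L$.

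\medskip
\noindent\emph{The tubes.}
An \emph{$\ell$-polygon} is a sequence $(P_t)_{t=0}^n$ in $\bbR^2$, with $P_0=0$, whose increment $P_t-P_{t-1}$ is constant on each block and belongs to $\frac1M\{-M,\dots,M\}^2$. Its tube is the set of edges whose midpoint is at $\|\cdot\|$-distance less than $4\ell$ from one of the points $P_\ell,P_{2\ell},\dots,P_n$. Let $\cT_\ell$ be the family of these tubes.

The number of $\ell$-polygons is $(2M+1)^{2n/L}\le e^{\eps N/\ell}$, which is (i). An open square of side $8\ell$ contains at most $2(8\ell)^2$ midpoints of edges, and a tube is made of $n/\ell$ such squares. This gives (ii).

\medskip
\noindent\emph{The choice of scale.}
Fix a path $S$ from the origin. For a divisor $r$ of $n$, let $(S^r_t)_{t=0}^n$ agree with $S$ at the multiples of $r$ and be affine in between. Define the energy
\[
\cE(f):=\sum_{t=1}^n|f_t-f_{t-1}|^2.
\]
On each block, the increment of $S^L$ is the average of the increments of $S^\ell$. By Pythagoras' theorem,
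\[
\cE(S^\ell-S^{M\ell})=\cE(S^\ell)-\cE(S^{M\ell}).
\]
The sum of these quantities over the $K$ scales telescopes and is at most $\cE(S^1)=n$. We can therefore fix a scale $\ell$ for which $g:=S^\ell-S^L$ satisfies $\cE(g)\le n/K$.

Since $g$ vanishes at the multiples of $L$, the Cauchy--Schwarz inequality gives $|g_t|^2\le L\sum_{s\in I}|g_s-g_{s-1}|^2$, where $I$ is the block containing $t$. Summing over $t$,
\[
\sum_{t=1}^n|g_t|^2\le L^2\cE(g)\le\frac{L^2n}{K}=\frac{\ell^2n}{2}.
\]
Hence at least $n/2\ge N/4$ of the times $t\in\{1,\dots,n\}$ satisfy $|g_t|\le\ell$. Call these times \emph{good}.

\medskip
\noindent\emph{The choice of polygon.}
At the multiples of $L$ set $P_t:=\ell\lfloor S_t/\ell\rfloor$, rounding each coordinate down, and let $P$ be affine in between. Over a block each coordinate of $S_t/\ell$ changes by at most $M$, and hence so does its integer part. Thus $P$ is an $\ell$-polygon. Moreover $\|S^L_t-P_t\|\le\ell-1$ at the multiples of $L$, and therefore at all times.

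Let $t$ be good, and let $t'$ be the smallest multiple of $\ell$ with $t'\ge t$. The point $S^\ell_t$ is a convex combination of $S_{t'-\ell}$ and $S_{t'}$, both of which are within distance $\ell$ of $S_t$. Also, the increments of $P$ have supremum norm at most $1$. Consequently
\[
\|S_t-P_{t'}\|\le\|S_t-S^\ell_t\|+\|g_t\|+\|S^L_t-P_t\|+\|P_t-P_{t'}\|\le4\ell-1.
\]
The midpoint of the edge $\{S_{t-1},S_t\}$ is at distance $1/2$ from $S_t$. So this edge lies in the tube of $P$ for every good $t$, which proves (iii).
\qed

\begin{rem}
One can take $M$ of order $\eps^{-1}\log(1/\eps)$. Since $c=\eps M^{-2M^2}$, the proof gives, for a universal constant $C$,
\[
p\mu_2(1)-\mu_2(p)\ge\exp\Big(-\frac{C}{(1-p)^2}\log^3\frac{2}{1-p}\Big).
\]
Theorem \ref{thm:main} makes no claim about the size of the gap, but the proof in \cite{L} yields a better bound, of the same form without the logarithmic factor.
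\end{rem}

\section{Starting from a dilute lattice: strict monotonicity}\label{sec:mono}

Let $1/2<p<p'\le1$ and $q:=p/p'$. Take independent configurations $\go'$ and $\eta$ with laws $\bbP_{p'}$ and $\bbP_q$. Their edgewise product $\go:=\go'\eta$ has law $\bbP_p$. Condition on $\go'$, and apply Proposition \ref{prop:key} to $\eta$ and to
\[
\Gamma:=\{S\in\cS_N: S\text{ is open for }\go'\}.
\]
The constants $c$ and $R$ do not depend on $\go'$. By the Borel--Cantelli lemma, almost surely
\[
Z_N(\go)\le e^{-cN}q^NZ_N(\go')\qquad\text{for all large }N.
\]
With positive probability the origin lies in the infinite cluster of $\go$, and then also in that of $\go'$. Taking $N$-th roots and upper limits on this event, we get
\[
\frac{\mu_2(p)}{p}\le e^{-c}\,\frac{\mu_2(p')}{p'}<\frac{\mu_2(p')}{p'}.
\]
This completes the proof of Theorem \ref{thm:main}.
\qed

\section{Random potentials and other models}

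Sections 5 and 6 of \cite{L} extend \eqref{eq:gap} to random potentials, site percolation and lattice trees. The same argument as above treats these models together, and requires only a first moment of the weights.

\begin{proposition}\label{prop:general}
Let $(w_i)$ be IID, non-negative, non-constant variables of mean one, indexed by the edges (resp.\ the vertices) of $\bbZ^2$. There exist $c,C>0$ such that the following holds for all large $N$. If $\Gamma$ is a finite family, possibly with repetitions, of connected sets of $N$ edges (resp.\ vertices) that meet the origin, then
\[
\bbP\Big[\sum_{A\in\Gamma}\prod_{i\in A}w_i>e^{-cN}|\Gamma|\Big]\le Ce^{-cN}.
\]
\end{proposition}

\begin{proof}
Set $\delta:=\bbE[(w_i-1)_+]\in(0,1]$ and $\eps:=2^{-16}\delta^2$. A connected set of $k$ edges meeting the origin is traced by a path of length $2k$ from the origin that crosses each edge exactly twice. Lemma \ref{lem:tubes} does not require self-avoidance. Applied with $\eps/2$ and length $2k$, it gives a tube containing at least $k/4$ of these edges.

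In the edge case we take $k=N$. In the vertex case we apply this to a spanning tree of $A$, with $k=N-1$, and replace each tube by the set of endpoints of its edges; note that a non-empty forest has more vertices than edges. In both cases $|\cT_\ell|\le e^{\eps N/\ell}$, each $T\in\cT_\ell$ has at most $512\,\ell N$ elements, and each $A\in\Gamma$ has at least $N/4$ elements in some tube.

Let $\xi_i:=\ind_{\{w_i>1\}}$, and let $\bbP_A$ have density $\prod_{i\in A}w_i$ with respect to $\bbP$. Under both measures the $\xi_i$ are independent, with variance at most $1/4$. Passing from $\bbP$ to $\bbP_A$ raises the mean of $\xi_i$ by $\delta$ if $i\in A$ and leaves it unchanged otherwise. Now repeat Section \ref{sec:moment} with
\[
X_T:=\sum_{i\in T}(\xi_i-\bbE\xi_i),\qquad u:=\delta N/8,\qquad v:=128\,\ell N,
\]
and with $\bbP_A$ in place of the conditional law. Again $u^2/(4v)=2\eps N/\ell$, so with $c:=\eps/R$ we get $\bbP[B]\le Re^{-cN}$ and
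\[
\bbE\Big[\ind_{B^c}\sum_{A\in\Gamma}\prod_{i\in A}w_i\Big]=\sum_{A\in\Gamma}\bbP_A[B^c]\le e^{-2cN}|\Gamma|.
\]
Markov's inequality concludes the proof.
\end{proof}

For the self-avoiding walk in a non-constant IID potential $\go$ at inverse temperature $\beta\ne0$, take $w_x=e^{\beta\go(x)}/\bbE[e^{\beta\go(0)}]$, provided the denominator is finite. For site percolation, and for lattice trees or animals in bond percolation, take $w_i=\go(i)/p$ with $0<p<1$. In each case the Borel--Cantelli lemma shows that the quenched upper growth rate is strictly smaller than the annealed one.

\end{document}
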